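\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Fuk{\mathcal{F}uk}
\DeclareMathOperator{\Cob}{Cob}
\newcommand{\Cobfib}{\Cob_{\mathrm{fib}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
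\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\val}{val}

\title[Transcendence and the cobordism group of tori]{Functional transcendence and the Lagrangian cobordism group of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a polarized tropical affine $n$-torus with $\End(B)=\Z$, and let $X$ be the associated symplectic torus. We find all relations between Lagrangian fibers in the Grothendieck group of the Fukaya category of $X$: they are generated by $(n+1)$-dimensional parallelotopes. Consequently, for every class of cobordisms that induces cone decompositions, the graded pieces of Mu\~niz-Brea's filtration in degrees $2\le j\le n$ are the symmetric powers $\Sym^j(B\otimes\Q)$. The rational Grothendieck group generated by all weakly exact Lagrangians is $\Sym^n(\Q^2\oplus (B\otimes\Q))$. For arbitrary polarized $B$ we give explicit invariants of sums of fibers. They are complete whenever certain Weil classes are algebraic, in particular for $n\le7$.

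The proofs rest on a transcendence theorem, which we deduce from the Ax--Schanuel theorem: linearly independent fibers are mirror to algebraically independent points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A Lagrangian cobordism between two tuples of Lagrangians in a symplectic manifold $X$ is a Lagrangian in $X\times\C$ whose ends are the products of the given Lagrangians with rays. Formal sums of Lagrangians modulo cobordisms form a group $\Cob(X)$. Biran and Cornea \cite{BC} showed that cobordisms with a well-behaved Floer theory induce cone decompositions, and hence a homomorphism
\[
\Theta:\Cob(X)\to K_0(\Fuk(X)).
\]
Both groups have been computed for closed surfaces of positive genus \cite{Ab08,Haug,RF}. For Calabi--Yau manifolds of higher dimension the cobordism group is infinite-dimensional \cite{SS20,MBa}, as is the Chow group of zero-cycles of a variety with a holomorphic two-form \cite{Mum}. The computation for bielliptic surfaces in \cite{MBa} concerns a mirror with no such form.

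The basic infinite-dimensional examples are tori. Let $B=\R^n/\Gamma$ be a tropical affine torus, let $X=T^*B/T^*_\Z B$, and write $F_b\subset X$ for the fiber over $b\in B$. Sheridan and Smith \cite{SS21} showed that, if $B$ contains no tropical curve, there are no non-trivial tautologically unobstructed cobordisms between tuples of distinct fibers. We are interested in the opposite case, in which $B$ is polarized and the mirror is an abelian variety $A$.

\begin{defn}[\cite{MBb}]
Let $\Cobfib(X)\subset\Cob(X)$ be the image of the group ring $\Z[B]$ under $[b]\mapsto F_b$, and let $I\subset\Z[B]$ be the augmentation ideal. The \emph{parallelotope filtration} $F^j\Cobfib(X)$ is the image of the filtration $I^j$.
\end{defn}

Thus $F^j$ is generated by alternating sums of fibers over the vertices of $j$-dimensional parallelotopes. Working with immersed cobordisms, Mu\~niz-Brea \cite{MBb} proved that $F^{n+1}=0$ for polarized $B$, which mirrors a theorem of Bloch \cite{Bloch}, and identified the first two graded pieces with $\Z$ and $B$. The other graded pieces were left undetermined, as was the injectivity of the map $\Cobfib(X)\to\CH_0(A)$. Both depend on the question we study here: \emph{which sums of fibers vanish in $K_0(\Fuk(X))$?}

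\subsection{Main result}
From now on $B$ is polarized. Let $\End(B)$ be the ring of integer matrices that preserve $\Gamma$. A very general polarized torus has $\End(B)=\Z$; see Example~\ref{ex:general}. We regard $B_\Q=B\otimes\Q=\R^n/\Q\Gamma$ as a vector space over $\Q$, and take its symmetric powers over $\Q$.

\begin{mainthm}[= Theorem \ref{thm:main}]\label{A}
Suppose that $\End(B)=\Z$. For $b_i\in B$ and $a_i\in\Z$ the following are equivalent:
\begin{enumerate}
\item $\sum a_i[F_{b_i}]=0$ in $K_0(\Fuk(X))$;
\item $\sum a_i[b_i]\in I^{n+1}$;
\item $\sum a_i=0$ in $\Z$, $\sum a_ib_i=0$ in $B$, and $\sum a_ib_i^{\,j}=0$ in $\Sym^jB_\Q$ for $2\le j\le n$.
\end{enumerate}
\end{mainthm}

Call a class of cobordisms \emph{admissible} if $\Theta$ is well defined on the resulting cobordism group. Cobordisms with weakly exact ends that bound no holomorphic discs or teardrops form an admissible class \cite{BCS,RF}; see Section~\ref{sec:fuk}.

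\begin{cor}\label{cor:cob}
Suppose that $\End(B)=\Z$. For every admissible class of cobordisms,
\[
F^j\Cobfib(X)/F^{j+1}\Cobfib(X)\cong\Sym^jB_\Q\qquad(2\le j\le n),
\]
and the kernel of $\Cobfib(X)\to\CH_0(A)$ is exactly $F^{n+1}\Cobfib(X)$.
\end{cor}

\begin{remark}
The immersed cobordisms of \cite{MBb} are expected there to be unobstructed and to induce cone decompositions. Under those assumptions Corollary~\ref{cor:cob} says that $\Cobfib(X)\cong\Z[B]/I^{n+1}$ and that $\Cobfib(X)\to\CH_0(A)$ is injective. We neither prove nor use those assumptions. In particular we do not decide whether $F^{n+1}$ vanishes for cobordisms that bound no discs at all.
\end{remark}

We can also go beyond fibers. Let $\Fuk^{\mathrm{triv}}(X)$ be the triangulated category generated by all closed embedded weakly exact Lagrangian branes with trivial local systems. These are the Lagrangians that generate the cobordism group in \cite{MBb}.

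\begin{mainthm}[= Theorem \ref{thm:K0}]\label{B}
If $\End(B)=\Z$, then
\[
K_0(\Fuk^{\mathrm{triv}}(X))\otimes\Q\cong\Sym^n(\Q^2\oplus B_\Q).
\]
\end{mainthm}

For $n=1$ this is the rational form of the answer found by Haug \cite{Haug}.

\subsection{Local systems and endomorphisms}\label{sec:introend}
Our results allow local systems whose holonomy can be written in closed form. Let $\Lambda$ be the Novikov field over $\C$, with variable $T$.

\begin{defn}
The field $\E$ of \emph{elementary series} is the smallest algebraically closed subfield of $\Lambda$ that contains $\C$ and all $T^\lambda$, $\lambda\in\R$, and that contains $\exp f$ and $\log(1+f)$ for each of its elements $f$ of positive valuation. The group of \emph{elementary points} is
\[
G=(\E^\times)^n/T^\Gamma\subset(\Lambda^\times)^n/T^\Gamma=A(\Lambda).
\]
\end{defn}

The group $G$ is dense in $A(\Lambda)$ and contains $B$ through $b\mapsto T^b$. A point $x=\xi T^b\in G$ with $\val\xi=0$ corresponds to the fiber $F_b$ with holonomy $\xi$, which we denote by $F_x$. Theorems \ref{A} and \ref{B} remain true with $G$ in place of $B$.

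Endomorphisms of $B$ produce more relations. To describe them put $N=\Z^n$, with basis $e_1,\dots,e_n$, and set
\[
D=\End(B)\otimes\Q,\qquad V=N_\Q^\vee\otimes_DG_\Q,\qquad \sigma(x)=\sum_{\nu=1}^n e_\nu\otimes(e_\nu^\vee\otimes x)\in N_\Q\otimes V.
\]
We take powers of $\sigma(x)$ in the commutative algebra $\bigoplus_j\bigwedge^jN_\Q\otimes\bigwedge^jV$.

\begin{mainthm}[= Proposition \ref{prop:obstruction} and Theorem \ref{thm:converse}]\label{C}
Let $B$ be any polarized tropical affine $n$-torus, and let $x_i\in G$. If $\sum a_i[F_{x_i}]=0$ in $K_0(\Fuk(X))$, then
\begin{equation}\label{eq:conditions}
\sum a_i=0,\qquad\sum a_ix_i=0,\qquad\sum a_i\,\sigma(x_i)^j=0\quad(2\le j\le n).
\end{equation}
The converse holds if $n\le7$, or if all simple factors of $A$ have Albert type I or II, or if the Hodge conjecture holds for $A$.
\end{mainthm}

For the standard torus $B=\R^n/\Z^n$, for instance, the components of $\sigma(b)^j/j!$ are the wedge products in $\bigwedge^j_\Q(\R/\Q)$ of $j$ coordinates of $b$.

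\subsection{Connections between Theorem \ref{A} and Chow groups}
Rational equivalence of zero-cycles is hard to decide at given points of an abelian variety, and much easier at generic points. Our main tool says that the mirrors of fibers are generic.

Let $k\subset\Lambda$ be the algebraic closure of the field generated over $\C$ by the moduli point of the polarized variety $A$. Then $A$ has a model $A_k$ over $k$.

\begin{mainthm}[= Theorem \ref{thm:generic}]\label{D}
Let $y_1,\dots,y_m\in G$ be linearly independent over $\End(B)$. Then $y=(y_1,\dots,y_m)$ is a generic point of $A_k^m$, that is, $\trdeg_kk(y)=mn$.
\end{mainthm}

The closest precedent we know is due to Esnault and Levine \cite{EL}. They used the transcendence of the Tate parametrization to show that the Steinberg relation fails, for a very general parameter, on a product of two complex elliptic curves. The passage from generic points to holomorphic forms is the method of Mumford \cite{Mum} and Bloch--Srinivas \cite{BS}. The converse in Theorem~\ref{C} uses Kimura's finite-dimensionality \cite{Kim}, as Vial \cite{Vial} does for abelian varieties of totally real type; see also Moonen \cite{Moo}. In Theorem~\ref{A}, the implication (2)$\Rightarrow$(1) is Bloch's theorem read through mirror symmetry. The new statement is that there are no other relations.

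\begin{remark}
For $n\ge2$ some restriction on the holonomy is necessary. If Theorem~\ref{A} held for all of $A(\Lambda)$, the second power sums of the fibers of a non-constant rational function on a curve $C\subset A$ would all be equal. A sum of squares of vectors over $\Q$ determines their span, so the uncountable set $C(\Lambda)$ would lie in a subgroup of finite rank.
\end{remark}

\subsection{Idea of the proof of Theorem \ref{A}}
The first step is to turn $T$ into a complex variable. Elementary series converge when $T=e^{-s}$ and $\operatorname{Re}s$ is large. So $(A,y)$ traces out a holomorphic arc in a moduli space of abelian varieties with marked points. When the $y_i$ lie in $B$, the periods of $A$ and the logarithms of the $y_i$ are linear functions of $s$, and thus have the least possible transcendence degree. The Ax--Schanuel theorem bounds from below the joint transcendence degree of periods and algebraic coordinates. It follows that the algebraic coordinates have the greatest possible transcendence degree, which is Theorem~\ref{D}.

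The second step is to spread out. A relation among fibers can be written as a relation $\sum a_i[\phi_i(y)]=0$, with homomorphisms $\phi_i:A^m\to A$ and a tuple $y$ as above. Since $y$ is generic, the correspondence $\sum a_i\phi_i$ acts by zero on holomorphic $j$-forms. When $\End(B)=\Z$ and $j\le n$, this says that the $j$-th power sum vanishes.

\begin{example}
Let $n\ge2$ and $\End(B)=\Z$. Take a tropical curve in $B$ with an edge of weight $w$ through the origin, in the primitive direction $v$. For small $0<a'<a$, the cycle
\[
w\bigl([av]+[-av]-[a'v]-[-a'v]\bigr)
\]
is the divisor of a piecewise linear function supported on this edge. Its second power sum is $2w\cdot((a-a')v)\cdot((a+a')v)$, which is non-zero in $\Sym^2B_\Q$ for very general $a,a'$. So $b\mapsto[F_b]$ does not descend to the tropical Chow group, in line with the expectation in \cite[\S1.2]{SS21}. Since $\val:G\to B$ is a homomorphism, no choice of elementary local systems repairs the relation.
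\end{example}

\section{Background}

\subsection{Tropical tori and their mirrors}
Write $B=N_\R/\Gamma$, with integral structure $N=\Z^n$. A \emph{polarization} is a homomorphism $c:\Gamma\to N^\vee$ such that $\langle\gamma,\gamma'\rangle=c(\gamma)(\gamma')$ is symmetric and positive definite.

\begin{example}\label{ex:general}
Let $\Gamma=Q\Z^n$, where $Q$ is symmetric and positive definite and the entries $Q_{ij}$, $i\le j$, are linearly independent over $\Q$. Then $Q^{-1}$ is a polarization. If $\phi Q=Q\psi$ for integer matrices $\phi,\psi$, the same equation holds for every symmetric $Q$, so $\phi$ is scalar. Hence $\End(B)=\Z$.
\end{example}

The Novikov field $\Lambda$ consists of the series $\sum c_iT^{\lambda_i}$ with $c_i\in\C$ and real $\lambda_i\to+\infty$. It is algebraically closed. The rigid torus $(\Lambda^\times)^n/T^\Gamma$ is an abelian variety $A$. The factor of automorphy $T^{-\langle\gamma,\gamma\rangle/2}u^{-c(\gamma)}$ defines a symmetric ample line bundle $\mathcal L$ on $A$, and the sections
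\begin{equation}\label{eq:theta}
\vartheta_\alpha(u)=\sum_{\gamma\in\Gamma}T^{\frac32\langle\gamma,\gamma\rangle+\alpha(\gamma)}u^{\alpha+3c(\gamma)}
\end{equation}
of $\mathcal L^3$ embed $A$ in projective space. Here $\alpha$ runs through representatives of $N^\vee/3c(\Gamma)$. Homomorphisms lift to the uniformizing tori. Thus $\End(A)=\End(B)$, acting on $\Lie A=N\otimes\Lambda$ by integer matrices, and $D$ is semisimple. See \cite{BL} for these facts.

\subsection{Fukaya categories and Lagrangian cobordisms}\label{sec:fuk}
Let $\Fuk(X)$ be the derived Fukaya category over $\Lambda$ of closed, embedded, graded, Spin Lagrangians that are weakly exact, meaning $\omega(\pi_2(X,L))=0$. They carry rank one local systems with holonomy of valuation zero. Objects with trivial, respectively elementary, holonomy generate triangulated subcategories $\Fuk^{\mathrm{triv}}(X)$ and $\Fuk^{\mathrm{el}}(X)$. We use mirror symmetry in the following form; sign conventions will play no role.

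\begin{thm}[\cite{KS,Fuk,Ab21}]\label{thm:HMS}
There is a fully faithful functor $\Phi:\Fuk(X)\to D^bCoh(A)$, induced by an $A_\infty$-functor, with the following properties.
\begin{enumerate}
\item The fiber $F_b$ with holonomy $\xi$ goes to the skyscraper sheaf at $\xi T^b$.
\item Let $L$ be an affine Lagrangian torus covered by the graph of $v\mapsto q(v)+\beta$, with $q:N_\R\to N_\R^\vee$ symmetric and $\beta\in N^\vee_\R$. Let $\Gamma'=\pi_1(L)\subset\Gamma$, and give $L$ the holonomy $\xi$. Then $\Phi(L)$ is the push-forward, along the isogeny $(\Lambda^\times)^n/T^{\Gamma'}\to A$, of the line bundle with factor of automorphy $\bigl(\xi(\gamma)T^{\beta(\gamma)+q(\gamma)(\gamma)/2}u^{q(\gamma)}\bigr)^{-1}$.
\end{enumerate}
\end{thm}

The image of $\Fuk^{\mathrm{triv}}(X)$ contains all powers of $\mathcal L$, so it split-generates $D^bCoh(A)$. By Thomason's theorem on dense subcategories \cite{Tho}, the Grothendieck groups of all three categories inject into $K_0(A)$.

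Rathel-Fournier \cite[Theorem A]{RF}, extending \cite{BCS}, proves that oriented Spin immersed cobordisms with embedded weakly exact ends induce cone decompositions if they are quasi-exact. This means that they bound no holomorphic discs or teardrops for a suitable almost complex structure. His category is $\Z/2$-graded, which loses nothing here. Weakly exact Lagrangians in $X$ can be graded (Proposition~\ref{prop:linear}). The functor $\Phi$ takes a $\Z/2$-graded twisted complex to a $2$-periodic complex with coherent cohomology sheaves, and $[\mathcal H^0]-[\mathcal H^1]\in K_0(A)$ is additive on cones. So quasi-exact cobordisms form an admissible class.

\subsection{Zero-cycles}
The group $\CH_0(A)$ is a ring under the Pontryagin product $[x]\star[y]=[x+y]$. We use two classical theorems.
\begin{itemize}
\item A product of $n+1$ classes of degree zero vanishes (Bloch \cite{Bloch}).
\item A torsion class $\sum a_i[x_i]$ with $\sum a_ix_i=0$ vanishes (Roitman \cite{Roi}).
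\end{itemize}
By the first, $\kappa(x)=\log[x]\in\CH_0(A)_\Q$ is given by a finite sum and is additive in $x$. It extends to a ring homomorphism
\[
\kappa:\Sym(G_\Q)\to\CH_0(A)_\Q
\]
which vanishes in degrees greater than $n$ and satisfies $[x]=\sum_j\kappa(x^j)/j!$.

\begin{lem}\label{lem:KCH}
We have $\sum a_i[F_{x_i}]=0$ in $K_0(\Fuk(X))$ if and only if $\sum a_i[x_i]=0$ in $\CH_0(A)$. In that case $\sum a_i=0$ and $\sum a_ix_i=0$.
\end{lem}
\begin{proof}
The first condition is equivalent to $\sum a_i[\mathcal O_{x_i}]=0$ in $K_0(A)$, and this follows from the second. Conversely, suppose that it holds. The Chern character shows that $\sum a_i[x_i]$ is torsion, so of degree zero. The determinant of the Fourier--Mukai transform shows that $\sum a_ix_i=0$. Now apply Roitman's theorem.
\end{proof}

\subsection{The Ax--Schanuel theorem}
Let $\mathbb V$ be an admissible graded-polarized variation of integral mixed Hodge structures on a smooth irreducible quasi-projective complex variety $S$. Let $\mathbf P$ be the identity component of the Zariski closure of its monodromy group. The period map sends the universal cover of $S$ into a single $\mathbf P(\C)$-orbit $\check{\mathcal D}$ in the variety of flags.

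\begin{thm}[Chiu \cite{Chiu}, Gao--Klingler \cite{GK}]\label{thm:AS}
Let $\mathcal W\subset S\times\check{\mathcal D}$ be the graph of the multivalued period map, and let $U\subset\mathcal W$ be an irreducible analytic subset whose image in $S$ is Zariski dense. Then
\[
\dim U^{\mathrm{Zar}}\ge\dim U+\dim\check{\mathcal D}.
\]
\end{thm}

We apply this to arcs. Let $\iota:\Delta\to S$ be a non-constant holomorphic map from a half-plane, with Zariski dense image, and let $h:\Delta\to\check{\mathcal D}$ be a lift of the period map. Let $Z$ be the Zariski closure of the image of $(\iota,h)$. Taking for $U$ a component of $Z\cap\mathcal W$ that contains this image, we obtain
\begin{equation}\label{eq:AS}
\dim Z\ge1+\dim\check{\mathcal D}.
\end{equation}

\section{Fibers are generic points}

\subsection{Elementary series}
For $f=\sum c_iT^{\lambda_i}$ and $0<\rho<1$ put $\|f\|_\rho=\sum|c_i|\rho^{\lambda_i}$. This is submultiplicative. Let $\Lambda^c\subset\Lambda$ consist of the series for which it is finite for some $\rho$. For such a series, $f(e^{-s})=\sum c_ie^{-\lambda_is}$ is holomorphic on a right half-plane. If $f\neq0$ this function is non-zero for $\operatorname{Re}s\gg0$, since the first term dominates.

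\begin{lem}
The ring $\Lambda^c$ is an algebraically closed field containing $\E$.
\end{lem}
\begin{proof}
If $f\in\Lambda^c$ has positive valuation, then $\|f\|_\rho\to0$ as $\rho\to0$. So any convergent complex power series in finitely many such elements lies in $\Lambda^c$. This applies to $(1+f)^{-1}$, $\exp f$ and $\log(1+f)$. By the holomorphic implicit function theorem it also applies to the lift of a simple root of the reduction of a monic integral polynomial. Thus $\Lambda^c$ is a henselian valued field with residue field $\C$ and value group $\R$. Such a field has no non-trivial finite extension. The definition of $\E$ now gives $\E\subset\Lambda^c$.
\end{proof}

For $u=aT^\lambda(1+f)\in\E^\times$, with $a\in\C^\times$ and $\val f>0$, put
\[
\Log u=\log a-\lambda s+\log(1+f)\in\E[s].
\]
This is defined modulo $2\pi i\Z$. For a finitely generated subgroup $\Sigma\subset\E^\times$, let $\ell(\Sigma)$ be the rank of $\Sigma/(\Sigma\cap\C^\times)$, and let $E_\Sigma=\C(\Sigma,\Log\Sigma)\subset\E(s)$. The next lemma is the reason for working with elementary series.

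\begin{lem}\label{lem:tower}
Every finite subset of $\E^\times$ lies in a finitely generated subgroup $\Sigma\subset\E^\times$ such that $T\in\Sigma$ and
\begin{equation}\label{eq:defect}
\trdeg_\C E_\Sigma\le\ell(\Sigma)+1.
\end{equation}
\end{lem}
\begin{proof}
The group $\langle T\rangle$ satisfies \eqref{eq:defect}. Suppose that $\Sigma$ does, and that either $u$ or $\Log u$ is algebraic over $E_\Sigma$. Then $\langle\Sigma,u\rangle$ also satisfies \eqref{eq:defect}. Indeed, the transcendence degree grows by at most one. If the rank does not grow, then a power of $u$ lies in $\C^\times\Sigma$, and both $u$ and $\Log u$ are algebraic over $E_\Sigma$.

Call $\Sigma$ a tower if it is obtained from $\langle T\rangle$ by finitely many such steps. Two towers generate a tower. So the elements of $\E$ that are algebraic over $E_\Sigma$ for some tower $\Sigma$ form an algebraically closed field. It contains $T^\lambda$, because $\Log T^\lambda=\lambda\Log T$. If it contains an element $f$ of positive valuation, then we may adjoin $\exp f$ and $1+f$ to a tower, so it contains $\exp f$ and $\log(1+f)$. It therefore equals $\E$, and any finite set can be adjoined to a suitable tower.
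\end{proof}

\subsection{Specialization to complex tori}
A variety over $\Lambda^c$, together with finitely many points, is defined over a finitely generated $\C$-subalgebra of $\Lambda^c$. It can therefore be specialized by $T\mapsto e^{-s}$ for all $s$ in a right half-plane. For $\operatorname{Re}s>0$ let
\[
A_s=(\C^\times)^n/e^{-s\Gamma}=N_\C/(2\pi iN+s\Gamma).
\]

\begin{lem}\label{lem:special}
The variety $A$ is defined over $\Lambda^c$ and specializes to $A_s$. Each $u\in(\E^\times)^n$ defines a $\Lambda^c$-point of $A$, which specializes to $u(e^{-s})$.
\end{lem}
\begin{proof}
With $T=e^{-s}$, the series \eqref{eq:theta} are the classical theta functions of level three, and they embed $A_s$ in projective space. A monomial in the $\vartheta_\alpha$ is a Laurent series in $u$ whose coefficients have finite norm for every $\rho<1$. Hence the linear conditions for a homogeneous polynomial to vanish on $A$ have coefficients in $\Lambda^c$. It follows that the ideal of $A$ has generators over $\Lambda^c$, and that their specializations vanish on $A_s$. For $\operatorname{Re}s\gg0$ they define a smooth connected variety of dimension $n$, which must be $A_s$.

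Given $u$, choose $\rho$ with all $\|u_\nu^{\pm1}\|_\rho$ finite. The norms of the terms of \eqref{eq:theta} are then summable, because $\langle\ ,\ \rangle$ is positive definite. So $\vartheta_\alpha(u)\in\Lambda^c$, and it can be evaluated term by term. The case $u=1$ shows that the origins, and hence the group laws, correspond.
\end{proof}

In particular $k\subset\Lambda^c$. Homomorphisms between abelian varieties do not change under extension of algebraically closed fields, so the model in Lemma~\ref{lem:special} is $A_k\otimes\Lambda^c$.

\subsection{Monodromy}
Let $y_1,\dots,y_m\in G$ be linearly independent over $\End(B)$. Equivalently, no non-zero homomorphism $A^m\to A$ kills $y$. Lift $y$ to $u\in(\E^\times)^{mn}$, and let $\Sigma$ be as in Lemma~\ref{lem:tower}, containing the coordinates of $u$. Put $\ell=\ell(\Sigma)$, and choose $t_1,\dots,t_\ell\in\Sigma$ multiplicatively independent modulo $\C^\times$.

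Choose a subfield $k_0\subset k$, finitely generated over $\C$, over which the polarized variety $A_k$ is defined. Let $S$ be a smooth affine variety with function field $k_0(y,t)\subset\Lambda^c$. After shrinking $S$, the variety $A_k$ spreads out to a polarized abelian scheme $\mathcal A\to S$, and $(t,y)$ to a section $g$ of
\[
\mathcal G=\mathbb G_m^\ell\times\mathcal A^m.
\]
Specialization gives a holomorphic map $\iota:\Delta\to S$ from a right half-plane. Its image is Zariski dense, since non-zero series define non-zero functions. It is non-constant because $\ell\ge1$.

Let $\mathbb V$ be the variation of mixed Hodge structures of the $1$-motive $[\Z\xrightarrow{g}\mathcal G]$; it is admissible and graded-polarized \cite{Del,And}. Its stalks and Hodge filtration are
\[
\mathbb V_p=\{(v,r)\in\Lie\mathcal G_p\times\Z:\exp v=r\,g(p)\},\qquad F^0=\ker(\mathbb V_p\otimes\C\to\Lie\mathcal G_p).
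\]
With rational coefficients there is an exact sequence
\[
0\to\Q^\ell\oplus\mathbb H\to\mathbb V_\Q\to\Q\to0,\qquad \mathbb H_p=H_1(\mathcal A_p^m,\Q).
\]
We identify these local systems with their stalks at a Hodge generic point. Let $\mathbf P_0$ be the image of $\mathbf P$ in $\GL(\mathbb H)$. The kernel $\mathbf U$ of $\mathbf P\to\mathbf P_0$ is a vector subgroup of $\Hom(\Q,\Q^\ell\oplus\mathbb H)=\Q^\ell\oplus\mathbb H$, stable under $\mathbf P_0$.

\begin{lem}\label{lem:monodromy}
We have $\mathbf U=\Q^\ell\oplus\mathbb H$.
\end{lem}
\begin{proof}
The argument follows Andr\'e \cite{And}. Passing to a finite \'etale cover of $S$, to which $\iota$ lifts, we may assume that the monodromy lies in $\mathbf P$. The group $\mathbf P_0$ is semisimple \cite[II, \S4.2]{Del}.

First, $\mathbb H$ has no non-zero invariants. By the theorem of the fixed part, the invariants form a constant subvariation of weight $-1$. By Lemma~\ref{lem:special}, the Hodge filtration of $\mathbb H$ at $\iota(s)$ is
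\[
\{(v,\gamma)\in N_\C^m\oplus\Gamma_\C^m:2\pi i\,v+s\gamma=0\}.
\]
Since $\Gamma\otimes\C\to N_\C$ is an isomorphism, these spaces meet in zero for distinct values of $s$. So a constant subvariation has $F^0=0$ and vanishes.

Consequently $\mathbf U=\mathbf U_1\oplus\mathbf U_2$ with $\mathbf U_1\subset\Q^\ell$ and $\mathbf U_2\subset\mathbb H$. The winding numbers of the $t_i$ define a homomorphism $\mathbf P\to\mathbb G_a^\ell$. It is onto, since an algebraic unit on $S$ with a single-valued logarithm is constant. Hence $\mathbb G_a^\ell/\mathbf U_1$ is a quotient of the semisimple group $\mathbf P_0$, and $\mathbf U_1=\Q^\ell$.

By \cite[Theorem 1]{And}, $\mathbf P$ is normal in the generic Mumford--Tate group, and therefore so is its unipotent radical $\mathbf U$. Thus $\mathbf U_2$ is a subvariation of $\mathbb H$. It is the homology of an abelian subscheme $\mathcal A'\subset\mathcal A^m$. The action of $\mathbf P$ on $\mathbb V_\Q/(\Q^\ell\oplus\mathbf U_2)$ factors through $\mathbf P_0$, so this extension of $\Q$ by $\mathbb H/\mathbf U_2$ splits. In other words, a multiple of the image of $y$ in $\mathcal A^m/\mathcal A'$ has a single-valued logarithm. This quotient has no fixed part, so the image is torsion by Manin's theorem of the kernel \cite{Man,And}. If $\mathcal A'\ne\mathcal A^m$, Poincar\'e reducibility then gives a non-zero homomorphism $A^m\to A$ that kills $y$. So $\mathbf U_2=\mathbb H$.
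\end{proof}

\subsection{The transcendence degree}

\begin{thm}\label{thm:generic}
If $y_1,\dots,y_m\in G$ are linearly independent over $\End(B)$, then $\trdeg_kk(y)=mn$.
\end{thm}
\begin{proof}
We estimate the two sides of \eqref{eq:AS} for the variation $\mathbb V$ and the arc $\iota$.

Send a point of $\check{\mathcal D}$ to the filtration that it induces on $\mathbb H$. The image contains the periods of all the $\mathcal A^m_p$, so its dimension is at least that of the image of $S$ in the moduli space, namely $\trdeg_\C k$. The fibers are unions of $\mathbf U(\C)$-orbits. By Lemma~\ref{lem:monodromy}, each orbit is isomorphic to the quotient of $\C^\ell\oplus\mathbb H_\C$ by its intersection with $F^0$, which has dimension $\dim\Lie\mathcal G=\ell+mn$. Hence
\begin{equation}\label{eq:lower}
\dim\check{\mathcal D}\ge\trdeg_\C k+\ell+mn.
\end{equation}

Along the arc, the map $\mathbb V\to\Lie\mathcal G=\C^\ell\oplus N_\C^m$ takes a flat basis to a basis of $2\pi i\Z^\ell\oplus(2\pi iN+s\Gamma)^m$ together with the vector $(\Log t,\Log u)$. All entries of these vectors lie in $E_\Sigma$. So do the Pl\"ucker coordinates of the kernel $h(s)=F^0$. The coordinates of $\iota(s)$ lie in $k_0(y,t)$, and $t_i\in E_\Sigma$. Therefore \eqref{eq:defect} gives
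\begin{equation}\label{eq:upper}
\dim Z\le\trdeg_\C k(y)+\trdeg_\C E_\Sigma\le\trdeg_\C k(y)+\ell+1.
\end{equation}
Combining \eqref{eq:AS}, \eqref{eq:lower} and \eqref{eq:upper}, we get $\trdeg_\C k(y)\ge\trdeg_\C k+mn$. The opposite inequality is clear.
\end{proof}

\section{Relations between fibers}

\subsection{The obstruction}
In this subsection $\End(B)$ is arbitrary.

\begin{prop}\label{prop:obstruction}
If $x_i\in G$ and $\sum a_i[F_{x_i}]=0$ in $K_0(\Fuk(X))$, then \eqref{eq:conditions} holds.
\end{prop}
\begin{proof}
Lemma~\ref{lem:KCH} gives the first two conditions, and shows that $\sum a_i[x_i]=0$ in $\CH_0(A)$.

We have $G_\Q=(N_\Q\otimes\E^\times)/\Gamma_\Q$, and $N_\Q$ is a faithful $D$-module. So every simple $D$-module occurs in $G_\Q$ with infinite multiplicity. As $D$ is semisimple, the images of the $x_i$ lie in a free submodule of finite rank. Choose $y_1,\dots,y_m\in G$ mapping to a basis of it. There are an integer $r\ge1$ and homomorphisms $\phi_i:A^m\to A$ with $rx_i=\phi_i(y)$. These are defined over $k$. Pushing forward by multiplication by $r$ gives
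\[
\sum a_i[\phi_i(y)]=0\quad\text{in }\CH_0(A).
\]

Let $\Xi=\sum a_i\operatorname{graph}(\phi_i)$, a cycle on $A_k^m\times A_k$. By Theorem~\ref{thm:generic}, $k(y)$ is the function field of $A_k^m$. The kernel of $\CH_0(A_{k(y)})\to\CH_0(A)$ is torsion, so the restriction of $\Xi$ to the generic fiber over $A^m_k$ is torsion. A non-zero multiple of $\Xi$ is therefore rationally equivalent to a cycle supported over a proper closed subset of $A^m_k$. Such a correspondence sends a regular form on $A_k$ to a form that vanishes on a dense open set, hence to zero \cite{Mum,BS}. Thus $\sum a_i\phi_i^*=0$ on $H^0(A_k,\Omega^j)$. Dually, if $d\phi_i:N^m\to N$ is the integer matrix of $\phi_i$, then
\begin{equation}\label{eq:forms}
\sum a_i\,{\textstyle\bigwedge^j}(d\phi_i)=0\quad\text{in }{\textstyle\bigwedge^jN_\Q\otimes\bigwedge^j(N_\Q^m)^\vee}.
\end{equation}

The basis $y$ embeds $(N_\Q^m)^\vee=N^\vee_\Q\otimes_DD^m$ in $V$, and under this embedding $\sigma(\phi_i(y))=d\phi_i$. So $r^j\sigma(x_i)^j=j!\bigwedge^j(d\phi_i)$, and \eqref{eq:forms} is the last condition in \eqref{eq:conditions}.
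\end{proof}

\subsection{The parallelotope relations are the only ones}
Let $H$ be a divisible abelian group, such as $B$ or $G$, and let $I_H\subset\Z[H]$ be the augmentation ideal. For $z=\sum a_i[x_i]$ put $p_j(z)=\sum a_ix_i^{\,j}\in\Sym^jH_\Q$.

\begin{lem}\label{lem:groupring}
We have $I_H^j/I_H^{j+1}\cong\Sym^jH_\Q$ for $j\ge2$. Moreover $z\in I_H^{n+1}$ if and only if $\sum a_i=0$, $\sum a_ix_i=0$ and $p_j(z)=0$ for $2\le j\le n$.
\end{lem}
\begin{proof}
The map $z\mapsto\sum_jp_j(z)/j!$ is a ring homomorphism to $\prod_j\Sym^jH_\Q$, and it sends $I_H^j$ into degrees at least $j$. Since $I_H/I_H^2=H$, multiplication gives a surjection $\Sym^j_\Z H\to I_H^j/I_H^{j+1}$. Its composite with $p_j/j!$ is the natural map $\Sym^j_\Z H\to\Sym^jH_\Q$. For $j\geq2$ this is an isomorphism, because $H\cong H_{\mathrm{tors}}\oplus H_\Q$ and $H_{\mathrm{tors}}\otimes H=0$. So $p_j/j!$ is an isomorphism on $I_H^j/I_H^{j+1}$, and the second statement follows by induction on the power of $I_H$.
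\end{proof}

\begin{thm}\label{thm:main}
Suppose that $\End(B)=\Z$, and let $H$ be $B$ or $G$. The kernel of
\[
\Z[H]\to K_0(\Fuk(X)),\qquad[x]\mapsto[F_x],
\]
is $I_H^{n+1}$, and is thus described by the conditions of Lemma~\ref{lem:groupring}.
\end{thm}
\begin{proof}
The kernel contains $I_H^{n+1}$ by Bloch's theorem and Lemma~\ref{lem:KCH}. Conversely, an element $z=\sum a_i[x_i]$ of the kernel satisfies \eqref{eq:conditions}. Here $V=\bigoplus_\nu e_\nu^\vee\otimes G_\Q$. For $j\le n$, the space $\bigwedge^jV$ has the direct summand
\[
(e_1^\vee\otimes G_\Q)\wedge\dots\wedge(e_j^\vee\otimes G_\Q)\cong G_\Q^{\otimes j}.
\]
The coefficient of $e_1\wedge\dots\wedge e_j$ in $\sigma(x)^j$ is the element $j!\,x^{\otimes j}$ of this summand. Hence $\sum a_ix_i^{\otimes j}=0$, and so $p_j(z)=0$, for $2\le j\le n$. Lemma~\ref{lem:groupring} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cob}]
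By admissibility and Lemma~\ref{lem:KCH}, the map $\Z[B]\to\CH_0(A)$ factors through the surjection $\Z[B]\to\Cobfib(X)$. Its kernel is $I^{n+1}$. So the kernel on $\Cobfib(X)$ is $F^{n+1}$, and $\Cobfib(X)/F^{n+1}\cong\Z[B]/I^{n+1}$ as filtered groups. Now use Lemma~\ref{lem:groupring}.
\end{proof}

A parallelotope relation has $2^n$ fibers on each side. There are much shorter relations, and the length of the shortest is a classical quantity. The \emph{Prouhet--Tarry--Escott number} $r(n)$ is the least $r$ for which two different multisets of $r$ integers have the same power sums of degrees $1,\dots,n$. It satisfies $n+1\le r(n)\le\frac12n(n+1)+1$; see \cite[\S21.9]{HW}.

\begin{cor}
Suppose that $\End(B)=\Z$. Consider relations $\sum_{i=1}^r[F_{b_i}]=\sum_{i=1}^r[F_{b'_i}]$ in $K_0(\Fuk(X))$ in which the multisets $\{b_i\}$ and $\{b_i'\}$ are different modulo torsion. The least possible $r$ is $r(n)$.
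\end{cor}
\begin{proof}
Given a relation, choose a $\Q$-linear map $B_\Q\to\Q$ that is injective and integral on the images of the given points. By Theorem~\ref{thm:main} it produces two different multisets of integers with equal power sums. Conversely, multiply two such multisets by a non-torsion point of $B$.
\end{proof}

\subsection{Tori with endomorphisms}
Fix a field isomorphism $\Lambda\cong\C$, so that $A$ becomes a complex abelian variety. Let $e\in D_\C$ be a primitive idempotent, and put $d=\dim eN_\C$. As $H_1(A,\C)\cong\Lie A\oplus\overline{\Lie A}\cong N_\C^2$ as a $D$-module, the space $eH_1(A,\C)$ has dimension $2d$. Consider the condition
\begin{itemize}
\item[(W)] for each such $e$, the line $\bigwedge^{2d}eH_1(A,\C)\subset H_{2d}(A,\C)$ is spanned by a complex linear combination of algebraic classes.
\end{itemize}

We use covariant Chow motives with complex coefficients, normalized by $M(\mathbb P^1)=\mathbf1\oplus\mathbf1(1)$. The Pontryagin product gives $M(A)=\bigoplus_j\Sym^jM_1$, where $M_1$ has homology $H_1(A)$ \cite{Kun}. The algebra $D_\C$ acts on $M_1$, the polarization gives $M_1^\vee\cong M_1(-1)$, and $\kappa$ restricts to a $D_\C$-linear map $G_\C\to\Hom(\mathbf1,M_1)$; see \cite{Bea,Moo}. A morphism between motives of abelian type that is an isomorphism on homology is an isomorphism. This is because homological and numerical equivalence agree on abelian varieties \cite{Lie}, numerical motives are semisimple \cite{Jan}, and numerically trivial endomorphisms of these motives are nilpotent \cite{Kim}. In particular (W) is equivalent to
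\begin{equation}\label{eq:det}
\Sym^{2d}(eM_1)\cong\mathbf1(d),
\end{equation}
so it does not depend on the isomorphism $\Lambda\cong\C$.

\begin{lem}\label{lem:W}
Condition (W) holds if the Hodge conjecture holds for $A$, if all simple factors of $A$ have type I or II, or if $n\le7$.
\end{lem}
\begin{proof}
The line in (W) has Hodge type $(-d,-d)$, and so do all its conjugates under $\operatorname{Aut}(\C)$, because $N_\Q$ is a rational representation of $D$. It therefore lies in the complex span of the Hodge classes. This gives the first case.

Primitive idempotents in one simple factor of $D_\C$ are conjugate, so for the other cases we may assume that $A$ is simple. A simple factor is again the mirror of a polarized tropical torus. In types I and II, $D_\R$ is a product of real matrix algebras on which the Rosati involution is transposition, and we may take $e$ symmetric. The polarization form is then non-degenerate on $eH_1$. Its dual is a multiple of the algebraic class $c_1(\mathcal L)^{n-1}\in\bigwedge^2H_1$. The projection of this class to $\bigwedge^2eH_1$ is algebraic and non-degenerate, so its $d$-th Pontryagin power spans the line.

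Finally let $A$ be simple of type III or IV, with $n\le7$. Since $N_\Q$ is a vector space over $D$, the even number $[D:\Q]$ divides $n$. For $n\le4$ the Hodge conjecture is known \cite{Mar}. For $n=6$, the algebra $D$ is a CM field of degree $6$ or $2$. In the first case $d=1$, and the Hodge conjecture holds for curve classes. In the second, $A$ is a sixfold of Weil type and (W) concerns its Weil classes. Now $A$ and its endomorphisms are defined over a finitely generated $\Q$-subalgebra of $\Lambda^c$, on which specialization at a very general $s$ is injective. So we may choose $\Lambda\cong\C$ to carry $A$ to $A_s$. Then $2\pi iN_\Q\subset H_1(A_s,\Q)$ is an isotropic $D$-subspace of half dimension. Thus $A_s$ is of split Weil type, that is, of discriminant $-1$, and Markman \cite{Mar} proves that the Weil classes of such sixfolds are algebraic.
\end{proof}

\begin{thm}\label{thm:converse}
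Assume (W), as in any of the cases of Lemma~\ref{lem:W}. If points $x_i\in G$ satisfy \eqref{eq:conditions}, then $\sum a_i[F_{x_i}]=0$ in $K_0(\Fuk(X))$.
\end{thm}
\begin{proof}
Extend $\sigma$ to a ring homomorphism on $\Sym(G_\Q)$. It suffices to show that $\ker\sigma\subset\ker\kappa$. Indeed, $z=\sum a_i[x_i]$ then has rational class $\sum_j\kappa(p_j(z))/j!=0$, and we conclude by Roitman's theorem and Lemma~\ref{lem:KCH}.

Extend scalars to $\C$ and write
\[
D_\C=\prod_\alpha\End(S_\alpha),\qquad N_\C=\bigoplus_\alpha S_\alpha\otimes N_\alpha,\qquad G_\C=\bigoplus_\alpha S_\alpha\otimes G_\alpha .
\]
Then $V_\C=\bigoplus_\alpha N_\alpha^\vee\otimes G_\alpha$, and $\sigma$ is the tensor product of the maps
\[
\sigma_\alpha:\Sym(S_\alpha\otimes G_\alpha)\to\textstyle\bigwedge(S_\alpha\otimes N_\alpha)\otimes\bigwedge(N_\alpha^\vee\otimes G_\alpha)
\]
given in degree one by inserting the identity of $N_\alpha$. So $\ker\sigma$ is generated by the $\ker\sigma_\alpha$.

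Fix $\alpha$ and let $d=\dim N_\alpha$. By the first fundamental theorem of invariant theory, the image of $\sigma_\alpha$ is the space of $\GL(N_\alpha)$-invariants. By the Cauchy formulas, the source is $\bigoplus_\mu\mathbb S_\mu S_\alpha\otimes\mathbb S_\mu G_\alpha$, summed over all partitions, and the invariants are the same sum over $\mu_1\le d$. So the kernel is the sum over $\mu_1>d$. By \cite{DEP} this is the ideal generated by the summand $\mu=(d+1)$, which is spanned by the $(d+1)$-st powers of decomposable tensors in $S_\alpha\otimes G_\alpha$.

A decomposable tensor $x$ lies in $eG_\C$ for a primitive idempotent $e\in\End(S_\alpha)$, and $\dim eN_\C=d$. The class $\kappa(x^{d+1})$ comes from a morphism $\mathbf1\to\Sym^{d+1}(eM_1)$. Multiplication gives a morphism
\[
\Sym^{d+1}(eM_1)\to\Sym^{d-1}(eM_1)^\vee\otimes\Sym^{2d}(eM_1).
\]
On homology this is the usual duality between exterior powers of $eH_1$, so it is an isomorphism. By \eqref{eq:det} and $M_1^\vee\cong M_1(-1)$, the target is a summand of $M(A^{d-1})(1)$. But $\Hom(\mathbf1,M(A^{d-1})(1))=\CH_{-1}(A^{d-1})_\C=0$. Hence $\kappa(x^{d+1})=0$.
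\end{proof}

\section{The Grothendieck group}

\subsection{Weakly exact Lagrangians}
We first reduce to affine Lagrangians. Abouzaid and Smith \cite[Proposition 9.1]{AS} used the same covering argument for Maslov zero tori.

\begin{prop}\label{prop:linear}
Let $L\subset X$ be closed, connected, embedded, Spin and weakly exact. Then $L$ can be graded, and there is an affine Lagrangian torus $L_0$ with $\pi_1(L)=\pi_1(L_0)\subset\pi_1(X)$. For every local system $\xi$, the object $(L,\xi)$ is isomorphic to a shift of $(L_0,\epsilon\xi)$, where $\epsilon$ has values $\pm1$.
\end{prop}
\begin{proof}
Let $\Pi$ be the image of $\pi_1(L)$ in $\pi_1(X)$, of rank $r$, and let $L'$ be a lift of $L$ to $X'=\R^{2n}/\Pi$. The pair $(X',L')$ is $1$-connected, so $\pi_2(X',L')\to H_2(X',L')$ is onto. By weak exactness, $\omega$ has a primitive on $X'$ that is exact on $L'$. In particular $\Pi$ is isotropic, and $X'$ is linearly symplectomorphic to $T^*\mathbb T^r\times\C^{n-r}$. After a translation, $L'$ is exact for the standard primitive. A closed exact Lagrangian cannot be displaced, so $r=n$.

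By Kragh \cite{Kra} and Abouzaid \cite{Ab12}, $L'$ has Maslov class zero, its inclusion in $T^*\mathbb T^n$ is a homotopy equivalence, and it is isomorphic over $\Z$ to a shift of the zero section $L_0'$ with a rank one local system $\epsilon$. Each $\xi$ extends to $X'$, so the isomorphism can be twisted by $\xi$.

A deck transformation $\tau$ of finite order is a translation along $\mathbb T^n$. Then $\tau L'\cong L'$ in the Fukaya category, so $\tau L'$ meets $L'$. Since $L$ is embedded, $\tau$ is the identity. Hence $\Pi$ is a primitive sublattice, and $L_0'$ maps isomorphically to an affine torus $L_0\subset X$.

Use Floer data pulled back from $X$. Polygons lift to $X'$, so the decompositions $CF^*(L,L_0)=\bigoplus_\tau CF^*(L',\tau L_0')$ over all deck transformations, and their analogues for the other pairs, are compatible with products. The summands $\tau=1$ contain the units. So the isomorphism in $X'$ gives one in $X$.
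\end{proof}

\subsection{The ring generated by sections}
Let $\theta=c_1(\mathcal L)\in\CH^1(A)_\Q$. For $x\in G$ let $\theta+\delta(x)$ be the translate of $\theta$ by $x$. By the theorem of the square, $\delta$ is additive. We extend it multiplicatively to $\Sym(G_\Q)$.

\begin{thm}\label{thm:K0}
Suppose that $\End(B)=\Z$. Let $(\mathcal F,H)$ be either $(\Fuk^{\mathrm{triv}}(X),B)$ or $(\Fuk^{\mathrm{el}}(X),G)$. The Chern character identifies $K_0(\mathcal F)\otimes\Q$ with the subalgebra $R\subset\CH^*(A)_\Q$ generated by $\theta$ and $\delta(H)$, and
\[
R\cong\bigoplus_{i+j\le n}\theta^i\cdot\Sym^jH_\Q\cong\Sym^n(\Q^2\oplus H_\Q).
\]
\end{thm}
\begin{proof}
Since $\theta$ is symmetric, $\theta^n=w[0]$ for some $w>0$ \cite{Bea}. Translation by $rx$ gives $(\theta+r\delta(x))^n=w[rx]$ for all integers $r$. Comparing coefficients of $r^j$, and using that $j$-th powers span $\Sym^jH_\Q$, we find
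\begin{equation}\label{eq:beauville}
\frac{n!}{(n-j)!}\,\theta^{n-j}\,\delta(P)=w\,\kappa(P)\qquad(P\in\Sym^jH_\Q,\ j\le n).
\end{equation}

We first determine $R$. Products of more than $n$ divisors vanish. The class $\theta^i\delta(P)$ has codimension $i+j$, and pull-back by multiplication by $r$ scales it by $r^{2i+j}$. So classes with different $(i,j)$ lie in different summands of $\CH^*(A)_\Q$. Suppose that $\theta^i\delta(P)=0$ with $i+j\le n$. Multiplying by $\theta^{n-i-j}$ and using \eqref{eq:beauville} gives $\kappa(P)=0$. By Theorem~\ref{thm:main} and Lemmas~\ref{lem:KCH} and~\ref{lem:groupring}, $\kappa$ is injective on $\bigoplus_{j\le n}\Sym^jH_\Q\cong(\Z[H]/I_H^{n+1})\otimes\Q$. Hence $P=0$. This proves the first isomorphism, and the second is homogenization.

By Section~\ref{sec:fuk}, the Chern character is injective on $K_0(\mathcal F)\otimes\Q$. It remains to show that its image is $R$. Translating $\mathcal L$ by a point $u$ changes its factor of automorphy by the character $\gamma\mapsto u^{\pm c(\gamma)}$. The groups $T^\R$ and $\E^\times$ are divisible, so every character of $\Gamma$ with values in either of them arises in this way, from a point of $B$ or $G$ respectively. By Theorem~\ref{thm:HMS}, the image thus contains $\exp(r\theta+\delta(x))$ for all $r\in\Z$ and $x\in H$. These classes span $R$.

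Conversely, by Proposition~\ref{prop:linear} it suffices to treat an affine torus $L$, with the permitted holonomy up to signs. Its tangent space projects to a subspace of $N_\R$ that is rational for $\Gamma$. The annihilator of this subspace is the vertical part of the tangent space, so the subspace is also rational for $N$. It defines an abelian subvariety of the simple variety $A$. Thus $L$ is either a fiber or transverse to the fibers.

The class of a fiber lies in $R$ by \eqref{eq:beauville}. If $L$ is transverse, let $q$ be its slope. Both $c$ and $q$ send $\Gamma_\Q$ to $N_\Q^\vee$ and, being symmetric, send $N_\Q$ to $\Gamma_\Q^\vee$. So $c^{-1}q$ is an element $\mu$ of $D=\Q$. By Theorem~\ref{thm:HMS}, $\Phi(L)=p_*\mathcal M$ for an isogeny $p$ and a line bundle $\mathcal M$. Its factor of automorphy shows that $c_1(\mathcal M)=p^*(\mu\theta+\delta(x))$ rationally, for some $x\in H$. Here, as for fibers, signs in the holonomy only contribute torsion points, which $\delta$ and $\kappa$ kill. Grothendieck--Riemann--Roch now gives
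\[
\operatorname{ch}\Phi(L)=\deg(p)\exp(\mu\theta+\delta(x))\in R.\qedhere
\]
\end{proof}

\end{document}
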